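\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{\text{\'et}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
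\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{A short proof of the Tate conjecture for abelian fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Broe and Jiang that abelian fourfolds over finitely generated fields satisfy the Tate conjecture. As in their work, the cycles come from Markman's theorem on Weil classes. Our reduction to that theorem treats all fourfolds together, and does not classify monodromy groups, endomorphism algebras or Newton polygons. The Dynkin diagram of $E_6$ sorts the primitive Tate classes into four kinds, an integrality property of slopes reduces these to products of divisors and Weil classes, and one explicit filtration lifts the Weil classes to characteristic zero.
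\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finitely generated field $L$, a prime $l$ invertible in $L$, and an abelian variety $A/L$ of dimension four. The Tate conjecture for $A$ asserts that the cycle class map
\[
\CH^i(A)\otimes\bQ_l\longrightarrow H^{2i}_{\et}(A_{\ol L},\bQ_l(i))^{\Gal(\ol L/L)}
\]
is onto for every $i$. We give a new proof of the following result.

\begin{theorem}[Broe--Jiang {\cite[Theorem 1.1]{BJ}}]\label{thm:A}
Every abelian fourfold over a finitely generated field satisfies the Tate conjecture.
\end{theorem}

The content of the theorem lies in codimension two. Like the earlier proof, ours is a reduction to Markman's theorem that Weil classes on complex abelian fourfolds of Weil type are algebraic. That statement cannot be bypassed, because Theorem~\ref{thm:A} implies it \cite[\S6]{Del82}. What we simplify is the reduction.

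\subsection*{Prior work on abelian fourfolds}
Tate, Zarhin, Mori and Faltings proved the conjecture for divisors on abelian varieties. In characteristic $0$, Moonen--Zarhin \cite{MZ95,MZ99} and Lombardo \cite{Lom} determined the Hodge and Tate classes on abelian fourfolds, one endomorphism type at a time. The only classes not accounted for by divisors were Weil classes, and Markman \cite{Mar} proved these to be algebraic.

Over finite fields, Theorem~\ref{thm:A} is due to Broe \cite{Broe}, who built on Ancona's study of exceptional classes \cite{Anc}. Li then treated fivefolds and powers of fourfolds \cite{Li1,Li2}. All abelian varieties over finite fields are now covered by the Hodge conjecture for CM abelian varieties \cite{OAI} and a theorem of Milne; see \cite{Mil}. These results do not settle the case of function fields.

Over function fields of characteristic $p$, Jiang dealt with ordinary fourfolds (see \cite[\S2.3]{BJ}), and Broe--Jiang \cite{BJ} with those that are neither ordinary nor CM. They list the possible endomorphism algebras for each Newton polygon, lift them to characteristic $0$, and compute the monodromy group in each case. This uses Crew's parabolicity conjecture (proved by D'Addezio), companions, and Oort's foliations. Non-simple fourfolds need a further analysis. Theorem~\ref{thm:A} is then the union of this work with the results for characteristic $0$, finite fields, and ordinary fourfolds.

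The proof below uses none of these four cases. On the other hand, it does not recover the results of \cite{BJ} on the Mumford--Tate and minuscule weights conjectures.

\subsection{Exceptional classes and $E_6$}
The first half of the proof describes the Tate classes.

\begin{theorem}\label{thm:B}
After a finite extension of $L$, the space of Tate classes in $H^4$ is spanned by products of divisor classes and by spaces of Weil classes attached to imaginary quadratic fields $k\subseteq\End^0(A)$.
\end{theorem}

We do not list the possible monodromy groups and compute their invariants. We ask instead which groups can fix a vector. The primitive part of $H^4$ is the isotropy representation of the split symmetric pair $(\mathfrak e_6,\mathfrak{sp}_8)$. Hence the vectors fixed by a connected reductive group are spanned by conjugates of fundamental coweights of $E_6$, whose stabilizers are read off from the Dynkin diagram:
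\[
\Sp_4\times\Sp_4,\qquad \SL_4,\qquad \bG_m\cdot\Sp_4,\qquad \bG_m\cdot\SO_4 .
\]
The first gives products of divisors and the second leads to Weil classes.

Studying a representation through a symmetric pair is a classical method \cite{KR}; Antonyan \cite{Ant} classified four-vectors in dimension eight in this way, using $E_7$. The step in which we produce the field $k$ extends the finite field arguments of \cite[\S7]{Anc} and \cite[\S5]{Broe}.

\subsection{The role of slopes}
The last two groups act on $H^1$ as $U\oplus U^*$, where $U^*$ is the twist of $U$ by a nontrivial character. They have invariants which come neither from divisors nor from Weil classes, so some arithmetic is needed. Theorem~\ref{thm:twist} supplies it: the relevant twists would produce a Frobenius slope which has multiplicity one and is not an integer.

The idea of excluding monodromy groups by the integrality of Newton polygons is taken from \cite[\S\S4, 8.4]{BJ}, where it is applied to a unipotent subgroup of the crystalline monodromy group. We apply it to geometric invariants. These can be read off from an $L$-function, a standard device for compatible systems (cf.\ \cite{DAd}), so no crystalline monodromy group appears. Our use of Kronecker's theorem and of points with prime residue field follows the work of Serre and Pink on Frobenius tori; see \cite{Pink}.

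\subsection{Lifting Weil classes}
The second half of the proof is a lifting theorem.

\begin{theorem}\label{thm:C}
Suppose that $\chr L=p>0$, and that the Weil classes of an imaginary quadratic field $k\subseteq\End^0(A)$ are Tate classes. Then, up to isogeny, $A_{\ol L}$ lifts with its $k$-action to an abelian scheme over a finite extension of $W(\ol L)$, on whose generic fiber $k$ has signature $(2,2)$.
\end{theorem}

For simple non-CM fourfolds with two particular Newton polygons, such lifts are constructed in \cite[\S7]{BJ}, in one case from a weakly admissible filtration. We observe that a filtration in general position works for every Newton polygon. The principle that such filtrations are weakly admissible goes back to Fontaine--Rapoport \cite{FR}.

Our lift need not be CM, even when $L$ is finite. Thus Theorem~\ref{thm:C} also covers Ancona's examples \cite[Proposition A.1]{Anc}, whose CM lifts have signature $(1,3)$, and the auxiliary sixfolds of \cite{Broe,BJ} are not needed.

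\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects standard facts on Tate classes and Frobenius elements. Section~\ref{sec:twist} rules out twists, and Section~\ref{sec:E6} contains the invariant theory. Theorem~\ref{thm:B} is proved in Section~\ref{sec:weil}, and Theorems~\ref{thm:C} and~\ref{thm:A} in Section~\ref{sec:lift}. Beyond textbook material, the inputs are Theorems~\ref{thm:TZF}, \ref{thm:Markman} and~\ref{thm:BT}, and the cohomological facts listed at the start of Section~\ref{sec:twist}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tate classes and Weil classes}\label{sub:setup}
A Galois invariant class in the span of cycles on $A_{\ol L}$ lies in the span of cycles on $A$, by pushing forward from a finite extension. We may therefore enlarge $L$, change $A$ by an isogeny, and extend the coefficient field. A class is \textbf{algebraic} if it lies in the span of cycles on $A_{\ol L}$.

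Fix an embedding $\bQ_l\subset\bC$ and a basis of $\bQ_l(1)$, and put
\[
V=H^1_{\et}(A_{\ol L},\bQ_l)\otimes_{\bQ_l}\bC,\qquad D=\End^0(A).
\]
The cohomology ring of $A$ is $\Wedge^\bullet V$. A polarization gives a nondegenerate $\omega\in\Wedge^2V$. Let $G\subseteq\GSp(V)$ be the Zariski closure of the image of Galois. After enlarging $L$ we assume that $G$ is connected, and that all endomorphisms and all $l^2$-torsion points of $A$ are defined over $L$. If $\chr L=p>0$, we also assume that the geometric monodromy group is connected. This is the Zariski closure of the image of the absolute Galois group of $L\ol\bF_p$.

\begin{theorem}[Tate, Zarhin, Mori, Faltings; \cite{Tate66,Zar,MB,Fal}]\label{thm:TZF}
The group $G$ is reductive, and pullback identifies $D^{\mathrm{op}}\otimes\bC$ with $\End_G(V)$. The Tate classes in $H^2$ are algebraic.
\end{theorem}

Put $H=(\bG_m G\cap\Sp(V))^\circ$. This is a connected reductive group with $\bG_mH=\bG_mG$. Thus $H^{\der}=G^{\der}$, the groups $G$ and $H$ have the same subrepresentations of $V$ with the same morphisms between them, and the space of \textbf{Tate classes} in degree $2i$ is $(\Wedge^{2i}V)^H$.

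Representations are representations of $H$ unless we say otherwise. We call one \textbf{unimodular} if its determinant is trivial. We often use that the character group of a connected group has no torsion.

\begin{defn}
Let $k\subseteq D$ be an imaginary quadratic field containing $1$, and let $V_+,V_-$ be its two eigenspaces on $V$. Both have dimension four. The space of \textbf{Weil classes} of $k$ is
\[
\mathscr W_k=\Wedge^4V_+\oplus\Wedge^4V_-\subset\Wedge^4V .
\]
It consists of Tate classes exactly when $V_+$, or equivalently $V_-$, is unimodular. In characteristic $0$, the \textbf{signature} of $k$ is the pair of dimensions of its eigenspaces on the Lie algebra.
\end{defn}

\begin{theorem}[Markman {\cite[Corollary 1.6.1]{Mar}, \cite[Theorem 1.2]{Mar2}}]\label{thm:Markman}
Let $Y$ be a complex abelian fourfold, and $k\subseteq\End^0(Y)$ an imaginary quadratic field of signature $(2,2)$. Then $\Wedge^4_kH^1(Y,\bQ)\subset H^4(Y,\bQ)$ is spanned by classes of algebraic cycles.
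\end{theorem}

\subsection{Frobenius elements}
Spread $A$ out to an abelian scheme over a regular integral affine scheme $X$ of finite type over $\bZ[1/l]$ with function field $L$. We shrink $X$ whenever convenient. A closed point $x$ with residue field $\bF_q$ gives a conjugacy class of geometric \textbf{Frobenius elements} $\pi\in G$, with multiplier $q$. By Chebotarev's theorem these are Zariski dense in $G$. If $\chr L=0$, those with $q$ prime are already dense, since the corresponding points have density one \cite[Chapter 9]{Ser}.

Let $\ol\bQ\subset\bC$ be the field of algebraic numbers and $\Gamma=\Gal(\ol\bQ/\bQ)$. The eigenvalues of $\pi$ on $V$ are Weil $q$-numbers, and $\Gamma$ permutes them. They are congruent to $1$ modulo $l^2$, so the group $\Lambda_\pi\subset\ol\bQ^\times$ that they generate is torsion-free. Given $\pi$, we fix a valuation $v$ of $\ol\bQ$ with $v(q)=1$, and call the valuations of eigenvalues \textbf{slopes}. The slopes of $\pi$ on $V$ lie in $[0,1]$.

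\begin{lemma}\label{lm:kronecker}
Let $\alpha$ and $\beta$ be products of the same number of eigenvalues of $\pi$. If $v(\gamma\alpha)=v(\gamma\beta)$ for all $\gamma\in\Gamma$, then $\alpha=\beta$.
\end{lemma}
\begin{proof}
The number $\alpha/\beta\in\Lambda_\pi$ has absolute value $1$ at every place. By Kronecker's theorem it is a root of unity, hence equal to $1$.
\end{proof}

\subsection{Conjugate subrepresentations}
Let $Z$ be the center of $D$ and $\Sigma=\Hom(Z,\ol\bQ)$. Each $\sigma\in\Sigma$ gives an idempotent $e_\sigma\in Z\otimes\ol\bQ$. By Theorem~\ref{thm:TZF}, the spaces $V_\sigma=e_\sigma V$ are the isotypic components of $V$:
\[
V_\sigma\cong W_\sigma^{\oplus m_\sigma},
\]
where the $W_\sigma$ are irreducible and pairwise non-isomorphic. Here $m_\sigma$ is the degree over its center of the corresponding simple factor of $D$, so $m_{\gamma\sigma}=m_\sigma$ for $\gamma\in\Gamma$. If a subset of $\Sigma$ is $\Gamma$-stable, the sum of its idempotents lies in $Z$, and the sum of its $V_\sigma$ is the $H^1$ of an isogeny factor of $A$.

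For a subrepresentation $U\cong\bigoplus W_\sigma^{\oplus a_\sigma}$ of $V$, put $U^\gamma=\bigoplus W_{\gamma\sigma}^{\oplus a_\sigma}$. This again embeds in $V$.

\begin{lemma}\label{lm:conj}
Let $U\subseteq V$ be a subrepresentation and $\gamma\in\Gamma$.
\begin{enumerate}
\item The eigenvalues of a Frobenius element on $U^\gamma$ are the images under $\gamma$ of those on $U$. In particular $\dim U^\gamma=\dim U$.
\item If $U$ is unimodular, so is $U^\gamma$.
\item We have $(U^*)^\gamma\cong(U^\gamma)^*$. If $\gamma$ is complex conjugation, then $U^\gamma\cong U^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in Z$ and $j\ge0$, the operator $z\pi^j$ comes from $\End^0(A_x)$, so its trace on $V$ is rational. By linearity $\gamma\Tr(e_\sigma\pi^j)=\Tr(e_{\gamma\sigma}\pi^j)$, which gives (1). By density, $U$ is unimodular if and only if $\det(\pi|U)^2=q^{\dim U}$ for all Frobenius elements, so (2) follows. The Rosati involution $\dagger$ preserves $Z$, and the polarization pairs $V_\sigma$ with $V_{\sigma\circ\dagger}$. Positivity of $\dagger$ gives $\sigma\circ\dagger=\ol\sigma$. This proves (3).
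\end{proof}

\subsection{Signatures}
Let an imaginary quadratic field $k$ act up to isogeny on an abelian variety in characteristic $p$. If $p$ splits in $k$, then $k\otimes\bQ_p=\bQ_p\times\bQ_p$ cuts the $p$-divisible group, up to isogeny, into two summands.

\begin{lemma}\label{lm:signature}
Let $B$ be an isogeny factor of $A$ of dimension $g$, and $k\subseteq\End^0(B)$ an imaginary quadratic field whose eigenspaces on $H^1(B)\subseteq V$ are unimodular.
\begin{enumerate}
\item If $\chr L=0$, then $k$ has signature $(g/2,g/2)$.
\item If $\chr L=p$ splits in $k$, then both summands of $B[p^\infty]$ have dimension $g/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
After an isogeny, $\cO_k$ acts on $B$ over $X$. In both cases there is a closed point $x$ whose residue characteristic $p$ splits in $k$. For $a\in\cO_k$, the endomorphism $a\pi^j$ of $B_x$ has the same trace on $l$-adic and on crystalline $H^1$. Hence $\pi$ has determinant $\pm q^{g/2}$ on each eigenspace of $k$ in crystalline $H^1$. The dimension of a $p$-divisible group is the sum of its slopes, so both summands of $B_x[p^\infty]$ have dimension $g/2$.

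These dimensions are the multiplicities of the two characters of $\cO_k$ on $\Lie B_x$. The two characters are distinct at $x$, so their multiplicities are the same at the generic point.
\end{proof}

\section{Monodromy and twists}\label{sec:twist}

This section proves the one restriction on the monodromy group that we need.

\begin{theorem}\label{thm:twist}
The group $H$ has the following property.
\begin{enumerate}[label=\textup{(T)}]
\item For each $d\ge2$, if the irreducible subrepresentations of $V$ of dimension $d$ are all isomorphic under $H^{\der}$, then they are all isomorphic under $H$.
\end{enumerate}
\end{theorem}

In characteristic $p$ we use the following facts. Here $X$ is smooth and geometrically connected, of dimension $e$, over its finite field of constants.
\begin{enumerate}[label=(\alph*)]
\item The geometric monodromy group is semisimple \cite[1.3.9]{Del80}. It is connected, and normal in $G$ with commutative quotient, so it equals $G^{\der}$.
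\item The Dieudonn\'e $F$-isocrystal of an abelian scheme over $X$ is overconvergent \cite[Th\'eor\`eme 7]{Ete}.
\item Let $\mathcal F$ be a lisse $l$-adic sheaf or an overconvergent $F$-isocrystal on $X$, pure of weight $w$. Write $H^i$, $H^i_c$ for geometric \'etale or for rigid cohomology. Then the $L$-function of $\mathcal F$ is $\prod_i\det(1-t\,\mathrm{Frob}\,|\,H^i_c(\mathcal F))^{(-1)^{i+1}}$, the weights of $H^i_c(\mathcal F)$ are at most $w+i$, and $H^{2e}_c(\mathcal F)$ is dual to $H^0(\mathcal F^\vee)(e)$. See \cite{Del80} for sheaves and \cite{ELS,Ked1,Ked2} for isocrystals.
\end{enumerate}
Call a slope \textbf{simple} if it has multiplicity one.

\begin{lemma}\label{lm:integral}
Suppose that $\chr L=p>0$. Let $V'\subseteq V$ be the $H^1$ of an isogeny factor $B$ of $A$, and let $S$ be $\Sym^2$ or $\Wedge^2$. Then every simple slope of a Frobenius element on $(SV')^{G^{\der}}$ is an integer.
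\end{lemma}
\begin{proof}
Let $\mathcal F_l$ and $\mathcal F_p$ be obtained by applying $S$ to the relative $l$-adic and crystalline $H^1$ of $B$ over $X$. They are pure of weight $2$, with the same Frobenius polynomials at closed points. So their duals have the same $L$-function.

For $\mathcal F=\mathcal F_l$ or $\mathcal F_p$, the space $H^0(\mathcal F)$ embeds in a fiber and is therefore pure of weight $2$. By (b) and (c), $H^{2e}_c(\mathcal F^\vee)$ is pure of weight $2e-2$, and the other $H^i_c(\mathcal F^\vee)$ have smaller weights. Hence the $L$-function determines the Frobenius eigenvalues on $H^0(\mathcal F)$, and these agree for $\mathcal F_l$ and $\mathcal F_p$.

By (a), $H^0(\mathcal F_l)\otimes\bC=(SV')^{G^{\der}}$. A Frobenius element acts on this space as a power of the Frobenius of the field of constants. Its slopes are thus the slopes of $H^0(\mathcal F_p)$, which is an isocrystal over that field for the absolute Frobenius. By the Dieudonn\'e--Manin theorem, the denominator of each slope divides its multiplicity.
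\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $\sigma,\tau$ range over the elements of $\Sigma$ whose irreducible representations have dimension $d$. We may assume that this set is nonempty. It is $\Gamma$-stable, so $V'=\bigoplus V_\sigma$ is the $H^1$ of an isogeny factor. By hypothesis, as a representation of $G^{\der}$,
\[
V'=W\otimes N,
\]
with $W$ irreducible of dimension $d$ and $N$ trivial. Since $d\ge2$, we have $\dim N\le4$. Since $V'$ is self-dual, so is $W$. Hence the $G^{\der}$-invariants in $\Sym^2V'$ and $\Wedge^2V'$ are $\Sym^2N$ and $\Wedge^2N$, in some order.

Let $\pi$ be a Frobenius element with two distinct eigenvalues on some $W_\sigma$, and with $q$ prime if $\chr L=0$. The first condition defines a nonempty open subset of $G$, so such elements are dense. Write $\pi=wn$ with $w\in G^{\der}$ and $n$ central in $G$. Let $w_1,\dots,w_d$ be the eigenvalues of $w$ on $W$, and let $n_\sigma$ be the scalar by which $n$ acts on $W_\sigma$. Then $\pi$ has eigenvalues $n_\sigma w_i$ on $W_\sigma$, and
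\begin{equation}\label{eq:n}
n_\sigma^d=\det(\pi|W_\sigma),\qquad n_\sigma n_{\ol\sigma}=q .
\end{equation}
In particular the $n_\sigma$ and $w_i$ are algebraic numbers. On $V'$ the element $\pi$ acts as $w\otimes n$, where $n$ acts on $N$ with eigenvalues $n_\sigma$, repeated $m_\sigma$ times.

\smallskip\noindent\emph{Step 1: every simple slope of $n$ on $\Sym^2N$ or $\Wedge^2N$ is an integer.}
In characteristic $p$ this is Lemma~\ref{lm:integral}. Suppose that $\chr L=0$. As $W$ is self-dual, $n_\sigma n_\tau=(n_\sigma w_1)(n_\tau w_1^{-1})$ lies in $\Lambda_\pi$. By \eqref{eq:n} and Lemma~\ref{lm:conj}, the elements $\gamma(n_\sigma n_\tau)$ and $n_{\gamma\sigma}n_{\gamma\tau}$ of $\Lambda_\pi$ have the same $d$-th power, so they are equal. The characteristic polynomials of $n$ on $\Sym^2N$ and $\Wedge^2N$ are therefore rational. An eigenvalue with simple slope then lies in $\bQ_p$, where $p=q$, and its slope is an integer.

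\smallskip\noindent\emph{Step 2: $v(n_\sigma)<1$ for all $\sigma$.}
By Lemmas~\ref{lm:kronecker} and~\ref{lm:conj}(1), $\pi$ has two distinct slopes on some $W_\tau$. So the $v(w_i)$ are not all equal. Their sum is zero, so some $v(w_i)$ is positive. The claim follows from $v(n_\sigma w_i)\le1$.

\smallskip\noindent\emph{Step 3: $v(n_\sigma)=\frac12$ for all $\sigma$.}
By \eqref{eq:n} the slopes of $n$ on $N$ are symmetric about $\frac12$. Suppose that the largest slope $a$ exceeds $\frac12$. As $\dim N\le4$, its multiplicity is one or two. Accordingly $2a$ is a simple slope on $\Sym^2N$ or on $\Wedge^2N$. But $1<2a<2$ by Step 2, contradicting Step 1.

\smallskip
The numbers $\det(\pi|W_\sigma)$ are permuted by $\Gamma$ and all have valuation $d/2$. By Lemma~\ref{lm:kronecker} they are equal. By density, the characters $\det W_\sigma$ of $G$ are equal. So the connected center of $G$ acts on all the $W_\sigma$ by the same character. Together with $G^{\der}$ it generates $G$, and hence the $W_\sigma$ are isomorphic.
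\end{proof}

\section{Invariant four-vectors}\label{sec:E6}

In this section $V$ is any complex symplectic space of dimension eight, with invariant bivector $\omega$, and $H\subseteq\Sp(V)$ is any connected reductive subgroup.

\begin{theorem}\label{thm:invariants}
If $H$ has property \textup{(T)}, then $(\Wedge^4V)^H$ is spanned by products of elements of $(\Wedge^2V)^H$ and by the lines $\Wedge^4U$, for $U\subset V$ a unimodular subrepresentation of dimension four.
\end{theorem}

Write $\Wedge^4V=(\omega\wedge\Wedge^2V)\oplus P$, where the primitive part $P$ is the irreducible representation of $\Sp(V)$ of dimension $42$. The first summand is isomorphic to $\Wedge^2V$.

\begin{lemma}\label{lm:E6}
The space $P^H$ is spanned by vectors each of which is fixed by a group $S$, with $H\subseteq S\subset\Sp(V)$, of one of the following forms:
\begin{enumerate}
\item $S=\Sp(V_1)\times\Sp(V_2)$, for an orthogonal decomposition $V=V_1\oplus V_2$ with $\dim V_i=4$;
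\item $S=\SL(U)$, for a decomposition $V=U\oplus U^*$ into Lagrangian subspaces;
\item $S=\bG_m\cdot\Sp(U,\beta)$ or $\bG_m\cdot\SO(U,\beta)$, for such a decomposition and a nondegenerate alternating or symmetric form $\beta$ on $U$. Here $\bG_m$ acts by scalars on $U$ and by their inverses on $U^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal compact subgroup $H_c$ of $H$, and a maximal compact subgroup $C$ of $\Sp(V)$ containing it. The split real Lie algebra of type $E_6$ has a Cartan decomposition $\mathfrak k\oplus\mathfrak p$, with involution $\theta$, in which $\mathfrak k=\Lie C$ and $\mathfrak p\otimes\bC=P$ as a $\mathfrak k$-module. This is the symmetric pair of type EI; see \cite[Chapter X]{Hel}. The space $P^H$ is spanned by the vectors $t\in\mathfrak p$ fixed by $H_c$.

Fix such a $t$, and a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ containing it. Then $\mathfrak a$ is a split Cartan subalgebra. Choose positive roots for which $t$ is dominant, so that
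\[
t=\sum_{i=1}^6c_i\varpi_i,\qquad c_i\ge0,
\]
where the $\varpi_i\in\mathfrak a$ are the fundamental coweights. For $\alpha>0$ let $y_\alpha$ be a root vector and put $x_\alpha=y_\alpha+\theta y_\alpha$. The $x_\alpha$ form a basis of $\mathfrak k$, and $[a,x_\alpha]=\alpha(a)(y_\alpha-\theta y_\alpha)$ for $a\in\mathfrak a$. So the stabilizer of $a$ in $\mathfrak k$ is spanned by the $x_\alpha$ with $\alpha(a)=0$. A positive root vanishing on $t$ vanishes on every $\varpi_i$ with $c_i>0$. Hence $H$ fixes each of these $\varpi_i$.

It remains to identify the connected stabilizer $S$ of $\varpi_i$ in $\Sp(V)$. Its compact form has as Lie algebra the maximal compact subalgebra of the split algebra whose diagram is $E_6$ with the $i$-th node removed:
\[
\begin{array}{ccccc}
\toprule
\text{diagram}& D_5& A_5& A_1+A_4& A_1+A_2+A_2\\
\midrule
\text{stabilizer}&\ \mathfrak{so}_5\oplus\mathfrak{so}_5\ &\ \mathfrak{so}_6\ &\ \mathfrak{so}_2\oplus\mathfrak{so}_5\ &\ \mathfrak{so}_2\oplus\mathfrak{so}_3\oplus\mathfrak{so}_3\ \\
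\bottomrule
\end{array}
\]
The first complexifies to $\mathfrak{sp}_4\oplus\mathfrak{sp}_4$. Its only faithful representation of dimension eight is the sum of the two standard ones, which gives (1). The second complexifies to $\mathfrak{sl}_4$. Its only faithful symplectic representation of dimension eight is the sum of the standard one and its dual, which gives (2).

In the second case $V$ is the spin representation of $\mathfrak{so}_6$, and each $x_\alpha\in\mathfrak{so}_6$ generates the rotations of a coordinate plane. So $x_\alpha$ has exactly two eigenvalues $\pm c\neq0$ on $V$. The Weyl group of $E_6$ is transitive on roots, and its elements are induced by elements of $C$. Hence every $x_\alpha$ has this property.

In the last two cases the factor $\mathfrak{so}_2$ is spanned by one $x_\alpha$. Its eigenspaces are complementary Lagrangians $U$ and $U^*$, and the other factors preserve them. Each of these factors contains some $x_\alpha$, so it kills no nonzero vector of $U$. As $\dim U=4$, this forces $U$ to be the standard representation of $\mathfrak{sp}_4$, or that of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2=\mathfrak{so}_4$. This gives (3).
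\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariants}]
Let $R\subseteq(\Wedge^4V)^H$ be the span in question. If $H$ is a torus, the invariants are spanned by wedge products of weight vectors, which lie in $R$. Assume that $H$ is not a torus. The invariants in $\omega\wedge\Wedge^2V$ lie in $R$, so it suffices to show that $(\Wedge^4V)^S\subseteq R$ for each $S\supseteq H$ as in Lemma~\ref{lm:E6}.

In case (1), write $\omega=\omega_1+\omega_2$ with $\omega_i\in\Wedge^2V_i$. The $S$-invariants are spanned by $\omega_1^2$, $\omega_1\omega_2$ and $\omega_2^2$. In case (2) they are spanned by $\omega^2$, $\Wedge^4U$ and $\Wedge^4U^*$. All of these lie in $R$.

In case (3), the invariants of $\bG_m$ are $\Wedge^2U\otimes\Wedge^2U^*=\End(\Wedge^2U)$, and $\omega^2$ is a nonzero multiple of the identity. Under $S$ the space $\Wedge^2U$ is a sum of two non-isomorphic irreducibles, of dimensions $1+5$ or $3+3$. So $(\Wedge^4V)^S$ has dimension two. Let $\chi$ be the character by which $H$ scales $\beta$, so that $U^*\cong U\otimes\chi^{-1}$.

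Suppose first that $\chi=1$. Then $U$ is unimodular, and we may view $\beta$ as an $H$-equivariant map $U\to U^*$. Choose a basis of $U$ in which $u_1,u_2$ are $\beta$-orthogonal to $u_3,u_4$. For $s\in\bC$ the graph of $s\beta$ is a unimodular subrepresentation, so
\[
(u_1+s\beta u_1)\wedge\dots\wedge(u_4+s\beta u_4)\in R .
\]
The coefficient $t_\beta$ of $s^2$ therefore lies in $R$. It is fixed by $S^{\der}$ and by $\bG_m$, hence by $S$. It involves the monomial $u_1\wedge u_2\wedge u_3^*\wedge u_4^*$, which $\omega^2$ does not. So $\omega^2$ and $t_\beta$ span $(\Wedge^4V)^S$.

Suppose now that $\chi\ne1$. As $H$ is not a torus, $U$ contains an irreducible $W$ of dimension $d\ge2$. Both $W$ and $W\otimes\chi^{-1}$ occur in $V$, and their determinants differ. By (T), $V$ contains an irreducible $W'$ of dimension $d$ which is not isomorphic to $W$ under $H^{\der}$. Since $U^*\cong U\otimes\chi^{-1}$, we may take $W'\subset U$. Thus $d=2$ and $U=W\oplus W'$. By Goursat's lemma $H^{\der}=\SL(W)\times\SL(W')$, so the last summand of
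\[
\Wedge^2U=\Wedge^2W\oplus\Wedge^2W'\oplus(W\otimes W')
\]
is irreducible. Hence $\End_H(\Wedge^2U)$ is spanned by the identity and by those lines $\Wedge^4(Y_1\oplus Y_2^*)$, with $Y_1,Y_2\in\{W,W'\}$, on which $H$ acts trivially. So $(\Wedge^4V)^S\subseteq\End_H(\Wedge^2U)\subseteq R$.
\end{proof}

\section{Exceptional classes on abelian fourfolds}\label{sec:weil}

We return to the fourfold $A$ and relate the lines $\Wedge^4U$ to Weil classes. A representation is \textbf{symplectic} if it has a nondegenerate invariant alternating form.

\begin{proposition}\label{prop:field}
Let $U\subset V$ be a unimodular subrepresentation of dimension four which is not symplectic. Then $U$ is isomorphic to an eigenspace of an imaginary quadratic field $k\subseteq D$.
\end{proposition}

\begin{proof}
A representation of dimension two is symplectic if and only if it is unimodular. So $U$ has no nonzero symplectic subrepresentation: if it had one of dimension two, a complement would be symplectic too. In particular $U$ contains no nonzero representation of the form $W\oplus W^*$. Moreover the symplectic form of $V$ vanishes on $U$, since an invariant complement to its radical in $U$ is symplectic. Therefore
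\[
V\cong U\oplus U^* .
\]

We claim that $U^\gamma$ is isomorphic to $U$ or $U^*$ for each $\gamma\in\Gamma$. As $U^\gamma$ embeds in $V$, we have $U^\gamma\cong Y_1\oplus Y_2^*$ for some subrepresentations $Y_1,Y_2\subseteq U$. By Lemma~\ref{lm:conj}, $U^\gamma$ is unimodular and contains no nonzero $W\oplus W^*$. Hence $Y_1\cap Y_2=0$, and $U=Y_1\oplus Y_2$. Both $\det Y_1\cdot\det Y_2$ and $\det Y_1/\det Y_2$ are trivial, so $Y_1$ and $Y_2$ are unimodular. One of them has dimension at most two, and is then self-dual. This proves the claim.

Write $U=U_0\oplus U_1$, where $U_0$ is the sum of the self-dual irreducible subrepresentations. Both summands are unimodular. The constituents of $U_0$ are orthogonal, and each occurs once in $U$ and twice in $V$. The representations $U_1$ and $U_1^*$ have no constituent in common.

\smallskip\noindent\emph{Case $U_1=0$.}
An irreducible orthogonal representation of a connected group is trivial or has dimension at least three. So $U$ is irreducible, or has two constituents of dimensions $3$ and $1$. Since $\Gamma$ preserves dimensions, it acts trivially on $\Sigma$. As every $m_\sigma$ is $2$, the algebra $D$ is a product of one or two quaternion algebras over $\bQ$.

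Choose an imaginary quadratic field $k$ in which none of their ramified primes splits. Then $k$ embeds in each factor, hence in $D$. In each factor it acts on the multiplicity space $\bC^2$ through both of its complex embeddings. So its eigenspaces on $V$ are isomorphic to $U$.

\smallskip\noindent\emph{Case $U_1\ne0$.}
Here $\dim U_1\ge3$, because $U_1$ is unimodular and not self-dual. By the claim, $\Gamma$ permutes the two isomorphism classes $U_1,U_1^*$, and complex conjugation exchanges them. The stabilizer of $U_1$ thus cuts out an imaginary quadratic field $k=\bQ(\sqrt{-b})$. The element
\[
z=\sqrt{-b}\sum_{W_\sigma\subseteq U_1}(e_\sigma-e_{\ol\sigma})\in Z\otimes\ol\bQ
\]
is fixed by $\Gamma$, so it lies in $Z$. If $U_0=0$, then $z^2=-b$ and $U$ is an eigenspace of $\bQ(z)\cong k$.

Otherwise $U_0$ is a trivial line, and $A$ is isogenous to $B\times E$ with $H^1(B)\cong U_1\oplus U_1^*$ and $H^1(E)\cong U_0^{\oplus2}$. The elliptic curve $E$ has an endomorphism algebra of dimension four. So $\chr L=p>0$, and $\End^0(E)$ is the quaternion algebra ramified at $p$ and $\infty$. Through $z$, the field $k$ acts on the threefold $B$ with unimodular eigenspaces. Since $\dim B$ is odd, Lemma~\ref{lm:signature} shows that $p$ does not split in $k$. Hence $k$ embeds in $\End^0(E)$. The diagonal action on $B\times E$ has an eigenspace isomorphic to $U_1\oplus U_0=U$.
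\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorems~\ref{thm:TZF}, \ref{thm:twist} and~\ref{thm:invariants}, it suffices to treat a line $\Wedge^4U$ with $U$ unimodular. If $U$ is symplectic, this line is spanned by the square of an invariant in $\Wedge^2U$, which is a combination of divisor classes.

Otherwise Proposition~\ref{prop:field} gives $k\subseteq D$ with an eigenspace $V_+\cong U$. By semisimplicity $U=gV_+$ for some $g\in\End_H(V)$. The image of $D^\times$ is Zariski dense in $\End_H(V)$, so $\Wedge^4U$ lies in the span of the lines $\Wedge^4(a^*V_+)$ with $a\in D^\times$. Each $a^*V_+$ is a unimodular eigenspace of $a^{-1}ka$. So each of these lines lies in a space $\mathscr W_{a^{-1}ka}$ which consists of Tate classes.
\end{proof}

\section{Lifting abelian fourfolds and the Tate conjecture}\label{sec:lift}

\subsection{Filtered isocrystals}
Suppose that $\chr L=p>0$. Put $K_0=W(\ol L)[1/p]$, and let $K/K_0$ be a finite extension. Consider an isocrystal $M$ over $\ol L$ and a $K$-subspace $F\subseteq M_K$, viewed as a filtration with jumps in $\{0,1\}$. For a sub-isocrystal $M'$, let $t_N(M')$ be the sum of its slopes and put $t_H(M')=\dim(F\cap M'_K)$. The pair $(M,F)$ is \textbf{weakly admissible} if $t_H(M')\le t_N(M')$ for all $M'$, with equality for $M'=M$.

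\begin{theorem}\label{thm:BT}
Send a $p$-divisible group over $\cO_K$ to the contravariant Dieudonn\'e isocrystal of its special fiber, with its Hodge filtration. This is an anti-equivalence, compatible with duality, from $p$-divisible groups up to isogeny to weakly admissible pairs $(M,F)$.
\end{theorem}

Full faithfulness is due to Tate and Fontaine \cite{Tate67,Fon}. Essential surjectivity, for every $p$, is \cite{CF} together with \cite[Corollary 2.2.6]{Kis}.

\subsection{Construction of the lift}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
We work over $\ol L$. Write $k=\bQ(\delta)$ with $\delta\in\End(A)$ and $\delta^2=-b$. If $\lambda_0$ is any polarization, then $\lambda=b\lambda_0+\delta^\vee\lambda_0\delta$ is a polarization whose Rosati involution sends $\delta$ to $-\delta$.

Let $M$ be the Dieudonn\'e isocrystal of $A$. It has dimension $8$, its slopes lie in $[0,1]$, and $t_N(M)=4$. Over $K_1=K_0(\sqrt{-b})$ it splits into eigenspaces $M_+\oplus M_-$ of $\delta$. These are Lagrangian for the form defined by $\lambda$, and dual to each other.

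\smallskip\noindent\emph{Step 1: the filtration.}
Let $K=K_1(\xi)$ with $\xi^7=p$. Since $[K_1:K_0]\le2$, we have $[K:K_1]=7$. Choose a $K_1$-basis of $M_+$, and let $F_+\subset M_{+,K}$ be the plane spanned by
\[
(1,0,\xi,\xi^2)\quad\text{and}\quad(0,1,\xi^3,\xi^5).
\]
Let $F_-\subset M_{-,K}$ be its annihilator. Then $F=F_+\oplus F_-$ is Lagrangian and $k$-stable.

Up to sign, the Pl\"ucker coordinates of $F_+$ are $1,\xi,\xi^2,\xi^3,\xi^5,\xi^6-\xi^5$. They are linearly independent over $K_1$. So $\Wedge^2F_+\wedge\Wedge^2Q\neq0$ for every plane $Q\subset M_+$ defined over $K_1$; that is, $F_+$ is complementary to every such plane. Taking annihilators gives the same property for $F_-$. Any $K_1$-subspace $Q\subseteq M_\pm$ contains, or is contained in, a $K_1$-plane. Therefore
\begin{equation}\label{eq:transverse}
\dim(F_\pm\cap Q_K)=\max(0,\dim Q-2).
\end{equation}

\smallskip\noindent\emph{Step 2: weak admissibility.}
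We have $t_H(M)=4=t_N(M)$. The function $f=t_H-t_N$ satisfies $f(M'+M'')+f(M'\cap M'')\ge f(M')+f(M'')$. So there is a largest sub-isocrystal on which $f$ is maximal, and it is $k$-stable. It therefore suffices to show that $t_H(M')\le t_N(M')$ for $k$-stable $M'$. Let $m_\pm$ be the dimensions of the eigenspaces $M'_\pm$. By \eqref{eq:transverse},
\[
t_H(M')=\max(0,m_+-2)+\max(0,m_--2).
\]

Suppose that $p$ splits in $k$. Then $M_\pm$ are sub-isocrystals, and $t_N(M_\pm)=2$ by Lemma~\ref{lm:signature}. The slopes of $M_\pm/M'_\pm$ are at most $1$, so $t_N(M'_\pm)\ge2-(4-m_\pm)=m_\pm-2$. Also $t_N(M'_\pm)\ge0$. Adding gives $t_N(M')\ge t_H(M')$.

Suppose that $p$ does not split in $k$. The trace of $\delta$ on $M'$ is $(m_+-m_-)\sqrt{-b}$. It lies in $\bQ_p$, because $\delta$ commutes with Frobenius. So $m_+=m_-=m$. The slopes of $M/M'$ are at most $1$, so $t_N(M')\ge4-(8-2m)=2(m-2)$. Together with $t_N(M')\ge0$, this again gives $t_N(M')\ge t_H(M')$.

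\smallskip\noindent\emph{Step 3: algebraization.}
By Theorem~\ref{thm:BT}, $(M,F)$ comes from a $p$-divisible group $\mathscr G$ over $\cO_K$ whose special fiber is isogenous to $A[p^\infty]$. After dividing $A$ by a finite subgroup scheme, we may assume that $\mathscr G$ lifts $A[p^\infty]$. Since $F$ is $k$-stable and Lagrangian, positive multiples of $\delta$ and $\lambda$ lift to $\mathscr G$.

By the Serre--Tate theorem, $\mathscr G$ defines a formal abelian scheme over $\cO_K$ lifting $A$, and these multiples lift to it. It is polarized, so by Grothendieck's existence theorem it is the completion of an abelian scheme $\widetilde A$ with $k\subseteq\End^0(\widetilde A)$. The Hodge filtration of $\widetilde A_K$ is $F_+\oplus F_-$, so the signature is $(2,2)$.
\end{proof}

\subsection{The Tate conjecture}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Codimensions $0$ and $4$ are trivial, and codimension $1$ is Theorem~\ref{thm:TZF}. Codimension $3$ follows, because multiplication by $\omega^2$ is an $H$-equivariant isomorphism $\Wedge^2V\to\Wedge^6V$. By Theorem~\ref{thm:B}, it remains to show that a space $\mathscr W_k$ which consists of Tate classes is algebraic.

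If $\chr L=0$, then $k$ has signature $(2,2)$ by Lemma~\ref{lm:signature}. Embed $\ol L$ in $\bC$. By Theorem~\ref{thm:Markman}, $\mathscr W_k$ is spanned by cycles on $A_\bC$. Spreading out and specializing replaces these by cycles on $A_{\ol L}$ with the same classes.

If $\chr L=p>0$, take $\widetilde A/\cO_K$ as in Theorem~\ref{thm:C}. Since $\ol L$ is countable, there is a field isomorphism $\ol K\cong\bC$. So the Weil classes of $\widetilde A_{\ol K}$ are algebraic by Theorem~\ref{thm:Markman}. The specialization isomorphism in $l$-adic cohomology respects cycle classes and the action of $k$. Hence the Weil classes of the special fiber are algebraic, and by isogeny so are those of $A_{\ol L}$.
\end{proof}

\end{document}
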